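# Diffusion coefficient and complete fluctuation spectrum of sinusoidal and flat-peaked smooth maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study chaotic diffusion in the smooth maps $X\mapsto X+rP(X)$, whose peaks may have any finite order of flatness $z\ge2$. For all large $r$ outside a set of vanishing density, we prove that the characteristic function is analytic on the whole real line. Its generating function $q\lambda_q$ agrees, uniformly in $q$, with the logarithm of an explicit sum over fixed points. The error is $O(r^{-1/z+7\varepsilon})$ for any small $\varepsilon>0$, and the exponent $1/z$ cannot be improved. This determines the fluctuation spectrum from its Gaussian centre to the largest velocity. We also obtain a convergent expansion for the diffusion coefficient, its leading Bessel oscillations for the sinusoidal map, and the dependence of both quantities on the shape.

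&nbsp;

One-dimensional maps with translation symmetry are the simplest systems in which chaos produces diffusion [1,2]. Their transport properties can be calculated when the map is piecewise linear. Artuso [3] found the diffusion coefficient $D$ of such a map by cycle expansion. Rajagopalan and Sabir [4] used Fujisaka's characteristic function [5] to obtain both $D$ and the fluctuation spectrum for a family of variable shape. Their solution needs linear branches, an integer peak height and a uniform invariant density. Exact transport coefficients for non-Markov piecewise linear maps came later [6,7], as did continuity estimates [8].

Much less is known about the sinusoidal map that these models imitate. Korabel and Klages [9] estimated $D\approx r^2/4$ by neglecting correlations. Numerically they found oscillations about this value, interrupted by windows in which $D$ vanishes or diverges. Central limit and large deviation theorems exist for interval maps with critical points [10,11], but they do not evaluate $D$ or the spectrum in terms of the shape. Takahasi [12], improving on Wang and Young [13], proved that circle maps of large amplitude with nondegenerate critical points are chaotic for most values of an added bias.

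In this report we carry the analysis of ref. [4] over to smooth maps with critical points and non-integer height. To our knowledge, the formulas below are the first proved for the sinusoidal map at large amplitude. The description of densities by spikes along the critical orbit is taken from Ruelle [14]. The selection of parameters adapts ideas of Jakobson, Benedicks and Carleson, and Tsujii [15–17].

The maps we consider are

$$X_{t+1}=Y(X_t)=X_t+rP(X_t),\qquad f=Y \bmod 1. \tag{1}$$

The shape $P$ is $C^2$, odd and of period 1. Its only critical points are $\pm b \pmod 1$, where $0<b<1/2$ and $P(b)=1$. Near $b$ we assume

$$-P''(x)\asymp|x-b|^{z-2},\qquad z\ge2, \tag{2}$$

and we put $\theta=1/z$. A larger $z$ means a flatter peak, and $P=\sin2\pi x$ has $z=2$.

Fix $0<\varepsilon\le\theta/10$. The constants $C$ (large) and $\kappa$ (small), and those implied by $O$, $\lesssim$ and $\asymp$, depend only on $P$ and $\varepsilon$. The amplitude $r$ is always large in terms of them.

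The reduced map $f$ has two critical points $\pm c$, with $c$ close to $b$. Write $c_n=f^n(c)$. We call $r$ *good* if

$$|(f^n)'(c_1)|\ge r^{(1-\varepsilon)n}\qquad\text{for all } n\ge1. \tag{3}$$

Let $X_0$ be uniform in a unit cell, and let $N_t$ be the number of the cell containing $X_t$. The characteristic function $\lambda_q$, the fluctuation spectrum and the diffusion coefficient are defined by

$$\Lambda(q)=q\lambda_q=\lim_{t\to\infty}\frac1t\ln\langle e^{qN_t}\rangle,\qquad \sigma(\alpha)=\sup_q\,[q\alpha-\Lambda(q)],\qquad D=\lim_{t\to\infty}\frac{\operatorname{Var}N_t}{2t}. \tag{4}$$

Since $N_t=X_t-X_0+O(1)$, the position of the cell boundaries does not matter. With $h=\lfloor r\rfloor$, define

$$W_k=\sum_{x\in[0,1):\ rP(x)=k}\frac1{|rP'(x)|},\qquad Z(q)=W_0+2\sum_{k=1}^{h}W_k\cosh kq. \tag{5}$$

This is the fixed-point term of the cycle expansion. It has the form of the result of ref. [4], with the slopes measured where the displacement is an integer.

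**Theorem.** (i) The amplitudes in $[R,R+1]$ that are not good have measure $O(R^{-\varepsilon/(10z)})$.

For every sufficiently large good $r$, the following hold with $\eta=Cr^{-\theta+7\varepsilon}$.

(ii) $\Lambda$ exists and is even and real analytic on $\mathbb R$. Moreover $|\Lambda(q)-\ln Z(q)|\le\eta$ for **all** real $q$.

(iii) $N_t/t$ satisfies the large deviation principle with rate $\sigma$. This rate is infinite for $|\alpha|>h$. On the whole of $[-h,h]$ it is within $\eta$ of $\sup_q[q\alpha-\ln Z(q)]$.

(iv) $N_t/\sqrt{2Dt}$ converges in law to a standard Gaussian, and

$$D=\frac{r^2}{2}\int_0^1\Big[P(f(x))^2+2P(x)P(f(x))\Big]dx+O(r^{2-2\theta+\varepsilon}). \tag{6}$$

We first prove (ii)–(iv), and then (i).

Let $\|\cdot\|$ denote distance on the circle, and let $d(x)$ be the distance from $x$ to $\{\pm c\}$. The equation $rP'(c)=-1$ gives $\rho:=c-b\asymp r^{-1/(z-1)}$. Put $\varphi(u)=ru(u+\rho)^{z-2}$. Integrating eq. (2) from $c$ gives

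$$|f'(x)|\asymp\varphi(d(x)),\qquad |f''(x)|\lesssim\frac{|f'(x)|}{d(x)},\qquad |Y(x)-Y(c)|\asymp d(x)\varphi(d(x)). \tag{7}$$

The last relation holds on any fixed compact subinterval of $(-b,1-b)$, and has a mirror image at the valley $-c$. The function $\varphi$ is increasing, and

$$ru^{z-1}\le\varphi(u)\lesssim ru\quad(u\le1),\qquad \varphi(su)\le s^{z-1}\varphi(u)\quad(s\ge1). \tag{8}$$

On the same subintervals it follows that

$$1/|f'(x)|\lesssim r^{-\theta}|Y(x)-Y(c)|^{\theta-1}. \tag{9}$$

Now let $r$ be good. Call $p_1,p_2,\dots$ a *path* if $p_1=\pm c_1$ and each $p_{i+1}$ is one of $f(p_i)$, $c_1$, $-c_1$. There are at most $3^k$ paths of length $k$. Each is a concatenation of initial pieces of the two critical orbits. Hence eq. (3) and $|f'|\lesssim rd$ give

$$\prod_{i=1}^k d(p_i)\ge(Cr^{\varepsilon})^{-k}. \tag{10}$$

In particular $d(c_1)\gtrsim r^{-\varepsilon}\gg\rho$. Since $rP(c)=r-O(\rho)$, we can write

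$$Y(c)=c+h+\tau,\qquad \tau=r-h+O(\rho),\qquad \min(\tau,1-\tau)\gtrsim r^{-\varepsilon}.$$

We place the cell boundary at a fixed point just to the left of the peak. Take $\omega\asymp r^{-\varepsilon}$ with $\omega\le\min(\tau,1-\tau)/4$. On $[c-2\omega,c-\omega]$ the function $rP$ varies by an amount $\asymp r\omega^z\gg1$. This interval therefore contains a point $a$ with $rP(a)\in\mathbb Z$.

On the cell $I=[a,a+1)$ the maximum of $Y$ is $Y(c)<a+h+1$. The jump number $\Delta(x)=\lfloor Y(x)-a\rfloor$ is thus at most $h$. For complex $q$ with $\operatorname{Re}q\ge-1/r$, put

$$w(x)=e^{q(\Delta(x)-h)},\qquad \ell=\min\{r,\max(1,r\operatorname{Re}q)\}^{-\theta}\in[r^{-\theta},1].$$

As a function on the circle, $w$ is locally constant away from $f^{-1}(a)$, a set which contains $a$. We have $0\le h-\Delta\lesssim r$ and $h-\Delta(x)\ge r\|x-c\|^z/C-C$. Therefore

$$|w(x)|\lesssim\exp\!\big(-\|x-c\|^z/(C\ell^z)\big). \tag{11}$$

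Let $\mathbf Hv(y)=\sum_{f(x)=y}v(x)/|f'(x)|$ be the Frobenius–Perron operator. Set $u_0=1$ and $u_{t+1}=\mathbf H(wu_t)$. Then

$$M_t:=\int u_t=e^{-qht}\langle e^{qN_t}\rangle .$$

To follow the singularities of $u_t$, we call $g$ a *spike of size $B$ at $p$* if it is $C^1$ away from $a$ and $p$, and

$$|g(x)|+\|x-p\|\,|g'(x)|\le B\|x-p\|^{\theta-1}.$$

**Lemma 1.** (a) Let $v$ be $C^1$ away from $f^{-1}(a)$, with $|v|+d\,|v'|\le1$. Then $\mathbf Hv-\int v$ is a sum of spikes of size $O(r^{-\theta})$ at $c_1$ and $-c_1$.

(b) Let $\delta=d(p)>0$. Let $v$ be $C^1$ away from $p$ and $f^{-1}(a)$, with $|v|+\min(d,\|x-p\|)|v'|\le\|x-p\|^{\theta-1}$. Then $\mathbf Hv-\int v$ is a sum of spikes of size $O(r^{-\theta}\delta^{\theta-1})$ at $f(p)$, $c_1$ and $-c_1$.

*Proof.* (a) By a fixed smooth partition of unity and symmetry, we may suppose that $v$ is supported in an arc around $c$ on which eq. (7) holds. Lift this arc to the line and put $V(y)=\sum_{Y(x)=y}v(x)/|f'(x)|$. The sum has at most two terms. The function $V$ has compact support and is $C^1$ away from $a+\mathbb Z$ and $y_*=Y(c)$. Since $|V'|\le\sum(|v'|+|vf''/f'|)/|f'|^2$, eqs. (7) and (9) give

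$$|V(y)|+|y-y_*|\,|V'(y)|\le B|y-y_*|^{\theta-1} \tag{12}$$

with $B\lesssim r^{-\theta}$.

On $I$ we have $\mathbf Hv(y)=\sum_kV(y+k)$. At most three cells are at distance less than 1 from $y_*$, and their terms are spikes of size $B$ at $y_*\bmod1$. The other terms are $C^1$ on the whole cell. Their derivatives sum to $O(B)$, because $\sum j^{\theta-2}$ converges. These terms therefore add up to a constant plus a spike of size $O(B)$. Integration shows that the constant is $\int v+O(B)$, and the last $O(B)$ can be absorbed in the spike.

(b) Take a smooth cutoff $\chi$, equal to 1 for $\|x-p\|\le\delta/4$ and to 0 for $\|x-p\|\ge\delta/2$, with $|\chi'|\lesssim1/\delta$. On the support of $1-\chi$ we have $d(x)\le5\|x-p\|$. Part (a) therefore applies to $(1-\chi)v/(C\delta^{\theta-1})$.

On the support of $\chi$ we have $|f'|\asymp|f'(p)|$ and $|Y(x)-Y(p)|\asymp|f'(p)|\,\|x-p\|$. Hence the function $V$ built from $\chi v$ satisfies eq. (12) with $y_*=Y(p)$ and $B\lesssim|f'(p)|^{-\theta}\lesssim r^{-\theta}\delta^{\theta-1}$. We conclude as in (a). ∎

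For large $q$ the weight $w$ concentrates at the peak. This suggests subtracting the value there, so we define

$$\mathbf Tg=\mathbf H\big[w\,(g-g(c))\big],\qquad \beta_k=(\mathbf T^ku_1)(c),\qquad \gamma_k=\int\mathbf T^ku_1 .$$

Then $\mathbf T1=0$ and $u_{t+1}=u_t(c)u_1+\mathbf Tu_t$. It follows that $u_t=\sum_{k<t}u_{t-1-k}(c)\,\mathbf T^ku_1$ for $t\ge1$. Evaluating at $c$ and integrating give

$$\sum_{t\ge0}u_t(c)\zeta^t=\frac1{1-\sum_{k\ge0}\beta_k\zeta^{k+1}},\qquad \sum_{t\ge1}M_t\zeta^t=\frac{\sum_{k\ge0}\gamma_k\zeta^{k+1}}{1-\sum_{k\ge0}\beta_k\zeta^{k+1}}. \tag{13}$$

**Lemma 2.** For $k\ge1$, both $|\beta_k|$ and $|\gamma_k|$ are at most $\ell^{k+1}\eta^k$.

*Proof.* Let $g$ be a spike of size 1 at $p$. Put $\delta=d(p)$, $\delta'=\min(\delta,\omega)/2$ and $v=w(g-g(c))$. We distinguish two regions.

- If $\|x-c\|\le\delta'$, the segment from $c$ to $x$ avoids $a$ and $p$. Hence $|v|+d|v'|\lesssim|w|\,\|x-c\|\,\delta^{-2}$.
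- Elsewhere, $|v|+\|x-p\|\,|v'|\lesssim|w|\,\delta^{-1}\|x-p\|^{\theta-1}$.

By eq. (11), $|w|\lesssim(\ell/\|x-c\|)^j$ for $j=1,2$, and $\int|w|\,\|x-c\|\lesssim\ell^2$. Also $1/\delta'\lesssim r^\varepsilon/\delta$. Thus Lemma 1(b) applies to $v/(C\ell r^{\varepsilon}\delta^{-2})$, and $\int|v|\lesssim\ell^2r^{2\varepsilon}\delta^{-3}$. So $\mathbf Tg$ is a constant $O(\ell^2r^{2\varepsilon}\delta^{-3})$ plus three spikes of size $O(\ell r^{-\theta+\varepsilon}\delta^{-3})$, located at $f(p)$ and $\pm c_1$.

By Lemma 1(a), $u_1$ is a constant plus spikes of size $O(r^{-\theta})$ at $\pm c_1$. Since $\mathbf T$ kills constants, $\mathbf T^ku_1$ is a constant plus one spike for each path of length $k+1$. A spike of size $B$ at $p$ has integral $O(B)$, and its value at $c$ is at most $Bd(p)^{-3}$ in modulus. By eq. (10), the spikes contribute to $\beta_k$ and $\gamma_k$ at most

$$C^kr^{-\theta}(\ell r^{-\theta+\varepsilon})^kr^{3\varepsilon(k+1)}.$$

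The constant is at most

$$C^kr^{-\theta}(\ell r^{-\theta+\varepsilon})^{k-1}\ell^2r^{2\varepsilon}r^{3\varepsilon k}.$$

Because $r^{-\theta}\le\ell$, both are bounded by $\ell^{k+1}(Cr^{-\theta+7\varepsilon})^k$. ∎

**Lemma 3.** For real $q\ge0$,

$$\beta_0=e^{-qh}Z(q)\big[1+O(r^{-\theta+2\varepsilon})\big],\qquad \beta_0\gtrsim\ell,\qquad \gamma_0\gtrsim r^{-\varepsilon}\ell .$$

*Proof.* On each of the two flanks of $P$, regard $|rP'(x)|$ as a function $\psi(u)$ of $u=rP(x)$. By eq. (2),

$$\psi(u)\asymp r^\theta(r-|u|)^{1-\theta},\qquad |\psi'/\psi|\lesssim1/(r-|u|). \tag{14}$$

Hence $W_k\asymp r^{-\theta}(r-|k|)^{\theta-1}$. Keeping the terms $k=h-j$ with $0\le j\le\min(h,1/q)$ gives $e^{-qh}Z\gtrsim\ell$.

The number $\beta_0$ is the sum of $e^{q(k-h)}/|f'(x)|$ over the solutions $x\in I$, $k\in\mathbb Z$ of $Y(x)=c+k$. This equation reads $u=k+c-x$, and at a solution $|f'|=\psi(u)\pm1$. For $3-r\le k\le h$ there is one solution on each flank, with one extra solution when $k=rP(a)$. We compare these terms with those of $W_k$.

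- For $k\ge0$ we have $|x-c|\lesssim r^\varepsilon((r-k)/r)^\theta$. When $x\le1-c$ this follows from eq. (7) and monotonicity. Otherwise $r-k\gtrsim r\omega^z$, and the right side is $\gtrsim1$. Since $r-k\gtrsim r^{-\varepsilon}$, eq. (14) shows that each term has relative error $O(r^{-\theta+2\varepsilon})$.
- For $3-r\le k<0$ we use $|x-c|<1$. The relative error is $O(1/(r-|k|))$, and the weight is at most $e^{-qh}\lesssim\ell$. The total error is $O(\ell r^{-\theta})$.
- Only $O(1)$ terms remain, namely the extra solution and the terms of either sum with $k<3-r$. Each has weight $O(\ell r^\varepsilon)$ by eq. (11). Each has inverse slope $O(r^{-\theta+\varepsilon})$, by eqs. (9), (14) and $d(c_1)\gtrsim r^{-\varepsilon}$.

This proves the first two statements.

On $[c,c+r^{-\varepsilon}\ell]$ we have $Y(c)-Y(x)\lesssim r^{1-z\varepsilon}\ell^z+\rho$. For $q\ge1$ this is less than $\tau$, so that $\Delta=h$. For $q<1$ it gives $q(h-\Delta)\lesssim1$. In both cases $w\gtrsim1$ on this interval, and so $\gamma_0=\int w\gtrsim r^{-\varepsilon}\ell$. ∎

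We can now find the characteristic function. Let $q\ge0$. By Lemmas 2 and 3, the terms with $k\ge1$ in the numerator and denominator of eq. (13) sum to $O(\eta)$ on the disc $|\zeta|\le2/\beta_0$. On its boundary $|1-\beta_0\zeta|\ge1$. By Rouché's theorem the equation

$$\sum_{k\ge0}\beta_k\zeta^{k+1}=1 \tag{15}$$

has exactly one root $\zeta_0$ in the disc. This root is simple and real, and $\beta_0\zeta_0=1+O(\eta)$. The numerator does not vanish there, because $\gamma_0\zeta_0\gtrsim r^{-\varepsilon}\gg\eta$. Hence $M_t$ is a nonzero multiple of $\zeta_0^{-t}$, up to an exponentially small relative error. We obtain

$$\Lambda(q)=qh-\ln\zeta_0(q)=\ln Z(q)+O(\eta). \tag{16}$$

Eq. (15) is exact, and by eq. (13) its coefficients are determined by finite sums over preimages of the peak.

The coefficients are entire in $q$, and Lemma 2 holds for complex $q$. So $\zeta_0$ is analytic near each $q\ge0$, including $q=0$, and the asymptotic form of $M_t$ is locally uniform there. The symmetry $X\to-X$ makes $\Lambda$ even. This proves (ii).

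The Gärtner–Ellis theorem [18] gives the large deviation principle with rate $\sigma$ whenever $\Lambda$ is finite and differentiable on $\mathbb R$. Two functions that differ by at most $\eta$ have Legendre transforms with the same domain, and these also differ by at most $\eta$. The transform of $\ln Z$ is finite exactly on $[-h,h]$. This proves (iii).

For the diffusion coefficient, note that $\ln\langle e^{qN_t}\rangle=t\Lambda(q)+O(1)$ in a complex neighbourhood of 0, for fixed $r$. This gives the central limit theorem and $2D=\Lambda''(0)$.

To evaluate $D$, take $|q|\le\kappa/r$, so that $|w-1|\le1/10$. Put

$$\mathbf T_0g=\mathbf H(wg)-\int wg,\qquad \mu_k=\int w\,\mathbf T_0^k1 .$$

From $u_{t+1}=M_{t+1}+\mathbf T_0u_t$ we get $M_{t+1}=\sum_{k\le t}\mu_kM_{t-k}$. Therefore

$$\sum_{t\ge0}M_t\zeta^t=\Big(1-\sum_{k\ge0}\mu_k\zeta^{k+1}\Big)^{-1},\qquad \mu_0=M_1,\quad\mu_1=M_2-M_1^2 . \tag{17}$$

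For the maps of ref. [4], all $\mu_k$ with $k\ge1$ vanish. In our case, Lemma 1 and eq. (10) give

$$|\mu_k|\le C^kr^{-\theta k+\varepsilon(k-1)}\qquad(k\ge1).$$

The denominator in eq. (17) thus has a single zero in $|\zeta|\le2$. This zero is analytic in $q$ and continues $\zeta_0$. It satisfies $1/\zeta_0=\mu_0+O(r^{-\theta})$, and substituting back gives $1/\zeta_0=M_2/M_1+O(r^{-2\theta+\varepsilon})$.

Cauchy's estimate on the circle $|q|=\kappa/r$ now yields

$$2D=\operatorname{Var}N_2-\operatorname{Var}N_1+O(r^{2-2\theta+\varepsilon}).$$

Here $N_1=rP+O(1)$ and $N_2=r(P+P\circ f)+O(1)$, and both $P$ and $P\circ f$ are odd. Since $r\le r^{2-2\theta}$, eq. (6) follows.

In the same way, keeping $\mu_0,\dots,\mu_{n-1}$ in eq. (17) determines $D$ to within $C^nr^{2-n(\theta-\varepsilon)}$. The expansion therefore converges geometrically. Keeping $\mu_0$ alone gives

$$D=\frac{r^2}2\int_0^1P^2dx+O(r^{2-\theta})>0. \tag{18}$$

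This completes the proof of (iv).

It remains to show that most amplitudes are good. For $r\in[R,R+1]$ put

$$\Gamma=R^{1-\varepsilon},\quad d_j=d(c_j),\quad G_j=|(f^{j-1})'(c_1)|,\quad A_0=1,\quad A_j=A_{j-1}+G_j/d_j .$$

Say that $r$ *fails at $n$* if $n$ is the first index that violates eq. (3). Then $G_{k+1}\ge\Gamma^k$ for all $k<n$.

**Lemma 4.** Suppose that $r'$ fails at $n$, and let $j\le n$. On the interval $|r-r'|\le\kappa/A_{j-1}(r')$, the quantity $G_j$ stays within a factor 2 of $G_j(r')$, and $|\partial_r(Y^j(c)\pm c)|\asymp G_j(r')$.

*Proof.* Assume the statement for all $i<j$. Across the interval, $d_i$ changes by $O(\kappa G_i/A_{j-1})$, which is at most $d_i/2$ for small $\kappa$. Eq. (7) and $|P'|\lesssim|f'|/d$ then give $|\partial_r\ln|f'(c_i)||\lesssim G_i/d_i$. Summing over $i<j$, we see that $\ln G_j$ changes by $O(\kappa)$. Finally,

$$\partial_rY^j(c)=(f^{j-1})'(c_1)\Big[P(c)+\sum_{i=1}^{j-1}\frac{P(c_i)}{(f^i)'(c_1)}\Big].$$

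The bracket is $1+o(1)$ as $R\to\infty$, uniformly in $j$. Also $\partial_rc=1/(r^2P''(c))=o(1)$. The constants therefore do not grow with $j$. ∎

**Lemma 5.** Suppose that $r$ fails at $n$, and let $1\le\nu\le n$. If $x,\dots,f^{\nu-1}x$ are not critical, put

$$S_\nu(x)=\max_{0\le i<\nu}\frac{|(f^i)'(x)|}{d(f^ix)}.$$

Then $S_\nu(x)\ge R^{(\nu-1)/(2z)}$ and $|(f^\nu)'(x)|\ge S_\nu(x)^{1-z}$.

*Proof.* We use induction on $\nu$. By symmetry and a choice of lift, assume that $|x-c|=d(x)=:\delta$. Let $k\ge1$ be the first index with $|Y^k(x)-Y^k(c)|>d_k/2$, or $k=\infty$ if there is none. For $1\le j\le\min(k,\nu)$, eqs. (7) and (8) show that both $|(f^j)'(x)|$ and $|Y^j(x)-Y^j(c)|/\delta$ are within a factor $C^j$ of $\varphi(\delta)G_j$.

Suppose first that $k\ge\nu$. Then

$$|(f^\nu)'(x)|\ge(\Gamma/C)^\nu\delta^{z-1}\ge S_\nu(x)^{1-z}.$$

If $\nu\ge2$, taking $j=\nu-1$ gives $\delta^z\Gamma^{\nu-1}\le C^\nu$. Hence $S_\nu(x)\ge1/\delta\ge R^{(\nu-1)/(2z)}$. This bound is trivial for $\nu=1$.

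Suppose next that $k<\nu$, and put $K=|(f^k)'(x)|$. By the choice of $k$ we have $d_k\le C^kK\delta$. Eq. (8) then gives

$$\Gamma^k\le G_{k+1}\lesssim G_k\varphi(d_k)\le C^kK\max(1,K)^{z-1}.$$

This forces $K\ge R^{k/(2z)}$. Since $S_\nu(x)\ge KS_{\nu-k}(f^kx)$, both claims follow from the induction hypothesis at $f^kx$. ∎

Now fix $n$. By Lemma 4, only countably many amplitudes fail at $n$ with $d_n=0$, and we discard them. Let $E$ consist of the amplitudes that fail at $n$ and have $d_1,\dots,d_n,G_1,\dots,G_n$ in prescribed dyadic intervals. Evaluate $d_j$, $G_j$ and $A_j$ at one point of $E$. At any other point of $E$ they differ by a factor of at most 4.

Put $l_j=\kappa/(4A_j)$, and take an interval of length $l_{j-1}$ that meets $E$. By Lemma 4, its intersection with $E$ lies in $O(1+G_jl_{j-1})$ intervals of length $O(d_j/G_j)$. Since $l_j\le\min(l_{j-1},d_j/G_j)$, this intersection can be covered by intervals of length $l_j$ with total length

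$$\lesssim l_{j-1}\min\Big(1,\ d_j+\frac{d_jA_{j-1}}{G_j}\Big)\lesssim l_{j-1}F_j,\qquad F_j:=d_j+\frac{A_{j-1}}{A_j}.$$

By induction, $|E|\le C^n\prod_{j\le n}F_j$.

Call $j$ *free* if $G_j\ge A_{j-1}$. The index 1 is free. The recursion for $A_j$ gives $F_j\le3G_j/A_j$ at a free index, and $F_j\le3A_{j-1}/A_j$ at any other index. Divide $1,\dots,n$ into blocks, each made of a free index $t$ and the non-free indices that follow it. Over a block of length $\nu$ the product telescopes:

$$\prod_{j=t}^{t+\nu-1}F_j\le\frac{3^\nu G_t}{A_{t+\nu-1}}\le\frac{3^\nu}{S_\nu(c_t)}.$$

On the other hand,

$$R^\nu G_t/G_{t+\nu}\lesssim S_\nu(c_t)^{5z}.$$

For $\nu=1$ this follows from eq. (8). For $\nu\ge2$ it follows from Lemma 5, since then $R^\nu\le S_\nu(c_t)^{4z}$. Multiplying over the blocks gives $|E|\le C^n(G_{n+1}/R^n)^{\theta/5}$.

Failure at $n$ gives $G_{n+1}/R^n\le2^nR^{-\varepsilon n}$, while eq. (8) gives $G_{n+1}/R^n\le C^n\prod_jd_j$. Taking the geometric mean of these bounds,

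$$|E|\le C^nR^{-\varepsilon\theta n/10}\prod_{j\le n}d_j^{\theta/10}.$$

Once the dyadic intervals of the $d_j$ are fixed, eq. (7) leaves at most $C^n$ choices for those of the $G_j$. The sum over the intervals of each $d_j$ is a convergent geometric series. The amplitudes that fail at $n$ therefore have measure at most $(CR^{-\varepsilon\theta/10})^n$. Summing over $n$ proves (i), and with it the theorem.

Some amplitudes must be excluded. Near every large integer there is an $r$ for which $rP(c)$ is an integer, and the peak is then a superstable running fixed point. On an open interval around this value, the variance of $N_t$ grows like $t^2$. These are the ballistic windows of refs. [2,9].

The exponent $\theta$ in (ii) cannot be increased either. Eq. (14) shows that $Z(0)$ is a Riemann sum, with

$$Z(0)=1+2W_h+O(r^{-\theta}),\qquad W_h\asymp r^{-\theta}(r-h)^{\theta-1},$$

whereas $\Lambda(0)=0$. By (i) there are arbitrarily large good amplitudes with $\kappa\le r-h\le2\kappa$. For these the error at $q=0$ is $\gtrsim r^{-\theta}$.

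For the sinusoidal map $P=\sin2\pi x$ the results take a closed form. At large good $r$, uniformly in $q$,

$$q\lambda_q=\ln\sum_{k=-h}^{h}\frac{\cosh kq}{\pi\sqrt{r^2-k^2}}+O(r^{-1/2+7\varepsilon}). \tag{19}$$

The integrals in eq. (6) follow from $\int_0^1\cos(2\pi nx+y\sin2\pi x)\,dx=(-1)^nJ_n(y)$, and give

$$D=\frac{r^2}4\Big[1+2J_0(2\pi r)-2J_2(2\pi r)-J_2(4\pi r)\Big]+O(r^{1+\varepsilon}). \tag{20}$$

This proves the estimate $r^2/4$ of ref. [9] for most amplitudes, and identifies the oscillations about it, which are of order $r^{3/2}$. They are analogous to the corrections derived by Rechester and White for the standard map with noise [19]. The last Bessel term comes from the non-uniformity of the density, and is of the same order as the other two.

The shape dependence is clearest in the limiting forms. Let $r\to\infty$ through good values. The same Riemann sum shows that $Z(s/r)\to\int e^{sP}dx$. With eq. (18), this gives

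$$\frac D{r^2}\to\frac12\int_0^1P^2dx,\qquad \Lambda(s/r)\to\Lambda_P(s):=\ln\int_0^1\cosh(sP)\,dx. \tag{21}$$

By convexity, $\sigma(ur)\to\sup_s[su-\Lambda_P(s)]$ for $|u|<1$.

Suppose that two shapes satisfy $|P|\le|\tilde P|$, with strict inequality somewhere. Then $\Lambda_P(s)<\Lambda_{\tilde P}(s)$ for $s\ne0$. Fix $u$ with $0<|u|<1$. At all large amplitudes that are good for both shapes, the fuller shape $\tilde P$ has a larger $D$ and a smaller $\sigma(ur)$. An example is the family

$$P_z(x)=\frac{\int_0^x|\cos2\pi y|^{z-2}\cos2\pi y\,dy}{\int_0^{1/4}(\cos2\pi y)^{z-1}dy}.$$

It starts from the sine at $z=2$, and $|P_z|$ increases to 1 almost everywhere as $z\to\infty$. The limits in eq. (21) then increase to $1/2$ and $\ln\cosh s$, which are the flat-peak forms found in ref. [4].

The end of the spectrum depends on the order of the peak. From (iii),

$$\alpha_{\max}=h,\qquad \sigma(\alpha_{\max})=-\ln W_h+O(\eta)=\frac1z\ln r+\Big(1-\frac1z\Big)\ln(r-h)+O(1). \tag{22}$$

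The Gaussian form $\alpha^2/4D$ remains bounded at $\alpha=h$, so it misses this logarithmic growth. Flatter peaks make the fastest runs exponentially more probable.

In conclusion, the formula of ref. [4] extends to smooth maps of large amplitude when the slopes are read at the running fixed points. The error is small uniformly over the diffusive and intermittent branches, and the characteristic function has no singularity at any real $q$. The results are asymptotic in $r$. We have not computed the amplitude beyond which they apply, and we have not optimized the bound on the exceptional set.

**References**

[1] T. Geisel and J. Nierwetberg, Phys. Rev. Lett. **48**, 7 (1982).

[2] M. Schell, S. Fraser and R. Kapral, Phys. Rev. A **26**, 504 (1982).

[3] R. Artuso, Phys. Lett. A **160**, 528 (1991).

[4] S. Rajagopalan and M. Sabir, *Analysis of chaotic motion and its shape dependence in a generalized piecewise linear map*, Phys. Rev. E **63**, 057201 (2001).

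[5] H. Fujisaka, Prog. Theor. Phys. **71**, 513 (1984).

[6] J. Groeneveld and R. Klages, J. Stat. Phys. **109**, 821 (2002).

[7] G. Cristadoro, J. Phys. A **39**, L151 (2006).

[8] G. Keller, P. J. Howard and R. Klages, Nonlinearity **21**, 1719 (2008).

[9] N. Korabel and R. Klages, Phys. Rev. Lett. **89**, 214102 (2002); Physica D **187**, 66 (2004).

[10] G. Keller and T. Nowicki, Commun. Math. Phys. **149**, 31 (1992).

[11] Y. M. Chung, J. Rivera-Letelier and H. Takahasi, Invent. Math. **218**, 853 (2019).

[12] H. Takahasi, *Asymptotic likelihood of chaos for smooth families of circle maps*, arXiv:0908.0448.

[13] Q. Wang and L.-S. Young, Commun. Math. Phys. **264**, 255 (2006).

[14] D. Ruelle, Commun. Math. Phys. **287**, 1039 (2009).

[15] M. V. Jakobson, Commun. Math. Phys. **81**, 39 (1981).

[16] M. Benedicks and L. Carleson, Ann. Math. **122**, 1 (1985).

[17] M. Tsujii, Invent. Math. **111**, 113 (1993).

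[18] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 2.3.6.

[19] A. B. Rechester and R. B. White, Phys. Rev. Lett. **44**, 1586 (1980).
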